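\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\MIN}{\operatorname{MIN}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}
\title[Algebrizations of a Banach space]
{Banach spaces all of whose algebrizations are operator algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a Banach space and let $\varphi$ be a bounded associative product on $X$. Varopoulos proved in 1975 that if $X$ is a $C(K)$-space, then $(X,\varphi)$ is isomorphic to an algebra of Hilbert space operators, whatever $\varphi$ may be. We prove a converse. A Banach space has one system of matrix norms that makes all of its products operator algebra products, up to complete isomorphism, if and only if every operator from $X$ to $X^*$ is $2$-summing. The same condition is necessary and sufficient for every $(X,\varphi)$ to be merely isomorphic to an operator algebra, provided that $X^*$ does not have Pisier's property (H), a strong form of closeness to Hilbert space. We also show that the conclusion of Varopoulos' theorem does not improve for commutative products: $c_0$ carries a commutative semisimple product for which it is not isomorphic to a quotient of a uniform algebra. So does every separable infinite-dimensional Banach space with the bounded approximation property.
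\end{abstract}
\maketitle

\section{Introduction.}\label{section: intro}
Which products on a given space come from the multiplication of Hilbert space operators? For an operator space the answer is known. Blecher, Ruan and Sinclair (\cite{BRS}) gave it for products with an identity of norm one. Kaneda and Paulsen (\cite{KP}) gave it in general, in terms of quasi-multipliers, and Kaneda (\cite{K}) expressed it by a norm condition on the Haagerup tensor product. Blecher (\cite{B}) gave the answer up to complete isomorphism.

These theorems test one product at a time, against matrix norms fixed in advance. An older theorem of Varopoulos (\cite{V3}) is of another kind: on the Banach space $C(K)$, {\em every} bounded product gives an operator algebra, up to isomorphism. Tonge (\cite{T}) explained this by means of $2$-summing operators; see also Charpentier (\cite{Ch}) and \cite{DJT} Chapter 18. Hilbert spaces have the same property, since an algebra acts on its unitization. In the other direction, Carne (\cite{C}) showed that no tensor norm characterizes operator algebras among Banach algebras. We ask here which Banach spaces behave like $C(K)$, and whether more can be concluded when the product is commutative.

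In Section~\ref{section: Q}, we treat the second question. The natural commutative counterparts of operator algebras are the $Q$-algebras, that is, the quotients of uniform algebras. Varopoulos (\cite{V2}) found a commutative operator algebra that is not a $Q$-algebra, using a trilinear form on Hilbert space. We construct one whose underlying space is $c_0$. We deduce that no infinite-dimensional space with the bounded approximation property forces its commutative products to give $Q$-algebras (Theorem~\ref{Qmain}). Some hypothesis on the space is needed, because of Pisier's counterexample to Grothendieck's conjecture.

In Section~\ref{section: main}, we prove the main result (Theorem~\ref{main}), which says that $2$-summing operators are essentially the only possible source of Varopoulos' phenomenon. If one operator space structure is required to serve for all products, the characterization holds for every Banach space. If the structure may vary with the product, Hilbert spaces must be set aside. Our proof sets aside slightly more, namely the spaces whose duals have property (H), and we do not decide all of these. The classical spaces are all decided. For instance, every product on $L_p$ gives an operator algebra exactly when $p=2$ or $p=\infty$, and every product on the Banach space of a $C^*$-algebra does so exactly when the $C^*$-algebra is subhomogeneous. The sufficiency in Theorem~\ref{main} is in substance that of \cite{V3} and \cite{T}. The necessity is, to our knowledge, new.

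The proof of Theorem~\ref{main} does not depend on Section~\ref{section: Q} and can be read right after Section~\ref{section: pre}.

\section{Preliminaries.}\label{section: pre}
Scalars are complex, $X$ denotes an infinite-dimensional Banach space, and $\zeta_n=e^{2\pi i/n}$. A {\bf product} is a bounded associative bilinear mapping $\varphi:X\times X\to X$. Borrowing the word from \cite{K}, we call $(X,\varphi)$ an {\bf algebrization} of $X$. We work up to isomorphism. Thus $(X,\varphi)$ is an {\bf operator algebra} if it is bicontinuously isomorphic to a closed algebra of operators on a Hilbert space. It is a {\bf $Q$-algebra} if it is bicontinuously isomorphic to the quotient of a closed subalgebra of some $C(K)$ by a closed ideal. By a theorem of Cole, $Q$-algebras are operator algebras (\cite{DJT} Chapter 18).

A bilinear mapping $\varphi$ on an operator space is {\bf completely bounded} if
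$$\Big\|\Big[\sum_k\varphi(x_{ik},y_{kj})\Big]\Big\|\le C\,\|[x_{ij}]\|\,\|[y_{ij}]\|$$
for some $C$ and all finite matrices, that is, if it is completely bounded on the Haagerup tensor product. We write $\MIN(X)$ for $X$ with the matrix norms inherited from the continuous functions on the ball of $X^*$.

\begin{theorem}\label{blecher} (\cite{B}) An operator space with a completely bounded product is completely isomorphic, as an algebra, to a closed algebra of operators on a Hilbert space.
\end{theorem}

For a finite family $x=(x_i)$ in a Banach space, put
$$w(x)=\sup\Big\{\Big\|\sum a_ix_i\Big\|;\ \sum|a_i|^2\le1\Big\}.$$
For a family $g$ in $X^*$ we have $w(g)^2=\sup_{\|x\|\le1}\sum|g_i(x)|^2$. An operator $T$ is {\bf $2$-summing} if $\sum\|Tx_i\|^2\le C^2w(x)^2$ for all finite families, and $\pi_2(T)$ is the least such $C$. One calls $X$ a {\bf Hilbert--Schmidt space} if every operator from $X$ into a Hilbert space is $2$-summing. Equivalently, the Hilbert--Schmidt norm of $uv$ is bounded uniformly over all $N$ and all contractions $v:\ell_2^N\to X$ and $u:X\to\ell_2^N$.

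We say that $X$ {\bf contains $\ell_p^n$'s} if for all $n$ and $\epsilon>0$ it has a subspace $(1+\epsilon)$-isomorphic to $\ell_p^n$. The following theorem collects what we use from Banach space theory. For cotype and $K$-convexity, see \cite{DJT}.

\begin{theorem}\label{facts}\
\begin{itemize}
\item[(1)] (Dvoretzky, see \cite{DJT}) $X$ contains $\ell_2^n$'s.
\item[(2)] (\cite{MP}) $X$ contains $\ell_r^n$'s, where $r\in[2,\infty]$ is the infimum of the cotypes of $X$.
\item[(3)] (\cite{P1}, \cite{FT}) $X$ is $K$-convex if and only if it does not contain $\ell_1^n$'s. In that case there is a $\delta>0$ such that, for every $N$, there are contractions $v:\ell_2^N\to X$ and $u:X\to\ell_2^N$ with $uv=\delta I$.
\item[(4)] (\cite{P2}) If $X$ has the bounded approximation property and cotype $q$, and $X^*$ has cotype $r$, where $1/q+1/r>1/2$, then $X$ is $K$-convex.
\item[(5)] (\cite{LP}) An operator $T$ factors through a Hilbert space if and only if there is a $C$ such that
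$\sum_l\|\sum_k\alpha_{kl}Tx_k\|^2\le C\sum_k\|x_k\|^2$
for all finite families $(x_k)$ and all contractive scalar matrices $\alpha$.
\end{itemize}
\end{theorem}

Cotype and $K$-convexity are isomorphic invariants, and are not affected by finite-dimensional summands. In (3) we may also require that $u$ vanish on a given finite-dimensional subspace $F$, and that finitely many given functionals vanish on the range of $v$. To see this, start from a larger $N$, and compress to a subspace of $\ell_2^N$ that is orthogonal to $u(F)$ and is mapped by $v$ into the kernels of the functionals.

A finite sequence $(y_i)$ is {\bf $\lambda$-unconditional} if $\|\sum\theta_ia_iy_i\|\le\lambda\|\sum a_iy_i\|$ for all scalars $a_i$ and all $|\theta_i|=1$. A Banach space has {\bf property (H)} (\cite{P4}) if for each $\lambda$ there is a $C$ such that
$$C^{-1}\sqrt n\le\|y_1+\dots+y_n\|\le C\sqrt n$$
for all $\lambda$-unconditional sequences of $n$ unit vectors. A space that contains $\ell_p^n$'s for some $p\ne2$ clearly fails this property.

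\vspace{3mm}
Next we name the constants that occur in the criteria of Varopoulos (\cite{V3}, see also \cite{B}) and Davie (\cite{D}). We need only the easy halves of these criteria.

\begin{definition}\label{constants} Let $\varphi$ be a product on a Banach space, and let $k\ge2$.
\begin{itemize}
\item[(1)] $h_k(\varphi)$ is the supremum of $\|\alpha_0D_1\alpha_1\cdots D_k\alpha_k\|$. Here the $D_j$ are diagonal matrices with entries in the unit ball, the $\alpha_j$ are contractive scalar matrices of matching sizes, $\alpha_0$ is a row, $\alpha_k$ is a column, and entries are multiplied by means of $\varphi$.
\item[(2)] If $\varphi$ is commutative, $q_k(\varphi)$ is the supremum of $\|p(x_1,\dots,x_N)\|$. Here $N$ is arbitrary, the $x_i$ lie in the unit ball, and $p$ is a $k$-homogeneous polynomial with $|p|\le1$ on the unit polydisc.
\end{itemize}
\end{definition}

If $\pi$ is an isomorphism onto an algebra of operators, then $h_k(\varphi)\le\|\pi^{-1}\|\|\pi\|^k$. If $(X,\varphi)$ is a $Q$-algebra, then lifting the $x_i$ to the uniform algebra shows that $q_k(\varphi)<\infty$. Both constants are homogeneous of degree $k-1$ in $\varphi$.

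We call a product {\bf elementary} if it is commutative and nilpotent, and vanishes whenever one factor lies in a certain closed subspace of finite codimension. Its range then spans a finite-dimensional space. The next two lemmas reduce our questions to elementary products.

\begin{lemma}\label{perturb} Let $A$ be a finite-dimensional commutative nilpotent algebra. For some $r$, the product of $A\oplus\C^r$, where $\C^r$ has the zero product, is a limit of commutative semisimple products on the same vector space.
\end{lemma}
\begin{proof}
Let $a_1,\dots,a_N$ be a basis of $A$, and let $A^k=0$ with $k\ge2$. Let $B_\epsilon$ be the ideal generated by $t_1,\dots,t_N$ in
$$\C[t_1,\dots,t_N]/(t_1^k-\epsilon t_1,\dots,t_N^k-\epsilon t_N).$$
The nonconstant monomials with all exponents less than $k$ form a basis of $B_\epsilon$, and the structure constants are polynomials in $\epsilon$. For $\epsilon\ne0$, $B_\epsilon$ is the algebra of functions on $k^N-1$ points. So every product isomorphic to that of $B_0$ is a limit of commutative semisimple products.

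Let $J$ be the kernel of the homomorphism $B_0\to A$, $t_i\mapsto a_i$. Since $B_0$ is nilpotent, $J$ has a basis $f_1,\dots,f_r$ with $B_0f_i\subset\operatorname{span}\{f_l;\ l>i\}$. Consider the basis of $B_0$ made of the $t_i$ and the vectors $R^{3^l}f_l$. As $R\to\infty$, its structure constants converge to those of $A\oplus\C^r$, because $3^i+3^j<3^l$ for $l>\max(i,j)$.
\end{proof}

\begin{lemma}\label{glue} Let $\nu$ be one of the constants $h_k$, $q_k$. Suppose that on every closed subspace of finite codimension in $X$ there are elementary products $\psi$ with $\|\psi\|\le1$ and $\nu(\psi)$ arbitrarily large. Then $X$ has a commutative product $\varphi$ with $\nu(\varphi)=\infty$. If $X$ is separable, $\varphi$ can be chosen semisimple.
\end{lemma}
\begin{proof}
We construct closed subspaces $Z_0=X$ and $Z_{n-1}=X_n\oplus Z_n$, with $X_n$ finite-dimensional. Let $\Pi_n$ be the projection of $X$ onto $Z_n$ along $X_1\oplus\dots\oplus X_n$, and let $P_n=\Pi_{n-1}-\Pi_n$.

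Given $Z_{n-1}$, homogeneity provides an elementary product $\psi$ on it with $\|\psi\|<2^{-n}\|\Pi_{n-1}\|^{-2}$ and $\nu(\psi)>n$. Let $F$ be spanned by the range of $\psi$ and by finitely many vectors that witness the last inequality. Choose a closed subspace $Z_n$ of finite codimension in $Z_{n-1}$ with $Z_n\cap F=\{0\}$ and $\psi(Z_n,Z_{n-1})=\{0\}$. Let $X_n\supset F$ be a complement of $Z_n$, and let $\varphi_n$ be the restriction of $\psi$ to $X_n$. Then $\varphi_n(P_nx,P_ny)=\psi(\Pi_{n-1}x,\Pi_{n-1}y)$, so that
\begin{equation}\label{two}
\|\varphi_n(P_n\,\cdot\,,P_n\,\cdot\,)\|<2^{-n},\qquad\nu(\varphi_n)>n.
\end{equation}
Put $\varphi(x,y)=\sum_n\varphi_n(P_nx,P_ny)$. Since $P_nP_l=0$ for $n\neq l$, this is a commutative product that agrees with $\varphi_n$ on $X_n$. Hence $\nu(\varphi)=\infty$.

If $X$ is separable, let $(x_n^*)$ be functionals that separate its points, and take $Z_n\subset\ker x_n^*$. Before passing to the next step, move $r$ further dimensions from $Z_n$ to $X_n$, with $r$ as in Lemma~\ref{perturb}. Then replace $\varphi_n$ by a commutative semisimple product so close to it that (\ref{two}) still holds. The $P_n$ are now homomorphisms onto semisimple algebras, and their common kernel is $\bigcap Z_n=\{0\}$. So characters separate the points of $(X,\varphi)$.
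\end{proof}

\section{Commutative algebrizations and quotients of uniform algebras}\label{section: Q}
The heart of this section is the following finite-dimensional statement. We have not tried to optimize the degree.

\begin{theorem}\label{finite} For every integer $n\ge2$ there are an $N$ and a commutative nilpotent product $\varphi$ on $\ell_\infty^N$ such that $\|\varphi\|\le2^{40}$ and $q_{40}(\varphi)\ge n/6400$.
\end{theorem}

We first build an algebra in which multiplication by a generator is contractive, without any control of the other products. We then add auxiliary variables that make the other products small and leave the estimate for $q_{40}$ unchanged. Until the end of the proof, let
$$t=10,\quad s=40,\quad S=\{1,\dots,s\},\quad\Omega=\Z_n\times\Z_n,\quad M=2sn^2.$$
Points of $\Omega$ are written $(z,\xi)$. For $k\in\Omega^S$ and $I\subset S$, $k_I$ is the restriction of $k$ to $I$.

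\begin{lemma}\label{random} There is a function $\mu:\Omega^S\to\{0,1,2,\dots\}$ with $\sum_k\mu(k)=n^{2t}$ that has the following properties.
\begin{itemize}
\item[(1)] If $J\subset S$, $|J|=t$ and $y\in\Omega^J$, then $\sum_{k_J=y}\mu(k)\le M$.
\item[(2)] If $f_v:\Omega\to[0,\infty)$ satisfy $\sum_\xi f_v(z,\xi)^2\le1$ for all $v\in S$ and all $z$, then $\sum_k\mu(k)\prod_vf_v(k_v)\le M$.
\end{itemize}
\end{lemma}
\begin{proof}
Choose $n^{2t}$ points of $\Omega^S$ independently and uniformly, and let $\mu(k)$ be the number of times that $k$ is chosen. Let $Y$ be the number of chosen points in a box $\prod_vA_v$ of density $\rho$. Then $\E e^Y=(1+(e-1)\rho)^{n^{2t}}\le\exp(2n^{2t}\rho)$. So $Y>2n^{2t}\rho+sn^2$ with probability at most $e^{-sn^2}$. There are at most $2^{sn^2}$ boxes, so for some choice of $\mu$ this happens for none of them.

Let $f_v:\Omega\to[0,1]$, with mean $\bar f_v$. Apply the bound to the boxes $\prod_v\{f_v>r_v\}$ and integrate over $r\in[0,1]^S$. We obtain
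$$\sum_k\mu(k)\prod_vf_v(k_v)\le2n^{2t}\prod_v\bar f_v+sn^2.$$
For (1), let $f_v$ be the indicator of $y_v$ for $v\in J$, and $1$ otherwise. In (2) we have $f_v\le1$, and $\bar f_v\le n^{-1/2}$ by the Cauchy--Schwarz inequality. Since $s=4t$, the right hand side is at most $2+sn^2\le M$ in both cases.
\end{proof}

By an {\bf $S$-algebra} we mean a commutative algebra $A=\bigoplus_IA_I$, indexed by the nonempty sets $I\subset S$, in which $A_IA_J\subset A_{I\cup J}$ if $I$ and $J$ are disjoint, and $A_IA_J=\{0\}$ otherwise. Such an algebra is nilpotent. Associativity needs to be checked only for three disjoint sets. We write $A_v$ for $A_{\{v\}}$.

\begin{lemma}\label{D} There is an $S$-algebra $D$, with each $D_I$ normed so as to be isometric to a finite-dimensional $\ell_\infty$-space, such that:
\begin{itemize}
\item[(1)] $D_v$ consists of the functions on $\Omega$, and $\|a\|=\max|a|$ if $a\in D_v$ is supported in one set $\{z\}\times\Z_n$;
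\item[(2)] $\|aF\|\le\|a\|\|F\|$ for all $a\in D_v$ and $F\in D_I$;
\item[(3)] $D_S=\C$, with the norm $|\cdot|/(Mn^{3t/2})$, and for $a_v\in D_v$,
$$a_1\cdots a_s=\sum_k\mu(k)\prod_va_v(k_v).$$
\end{itemize}
\end{lemma}
\begin{proof}
Call $I$ {\em light} if $|I|<s-t$, and {\em heavy} otherwise. A set disjoint from a heavy set is light. Let $D_I$ consist of the functions on $\Omega^I$ if $I$ is light, and of the functions on $\Omega^{S\setminus I}$ if $I$ is heavy. Let $I$ and $J$ be disjoint, with $J$ light, and let $F\in D_I$ and $G\in D_J$. Define $FG=GF$ by
\begin{align*}
(FG)(k_I,k_J)&=F(k_I)G(k_J)&&\text{if $I\cup J$ is light,}\\
(FG)(y)&=\sum_{k_I,k_J}\mu(k_I,k_J,y)F(k_I)G(k_J)&&\text{if $I$ is light and $I\cup J$ heavy,}\\
(FG)(y)&=\sum_{k_J}F(k_J,y)G(k_J)&&\text{if $I$ is heavy,}
\end{align*}
where $y\in\Omega^{S\setminus(I\cup J)}$.

Take three factors on disjoint sets. If the union is light, their product is the tensor product. If the three sets are light and the union is heavy, it is $\mu$ summed against the three factors. If one set is heavy, it is the corresponding factor summed against the other two. In no case does the bracketing matter. So $D$ is an $S$-algebra, and the formula in (3) holds.

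Define the norms by
\begin{align*}
\|a\|&=\max_{j,\xi}\Big|\sum_z\zeta_n^{jz}a(z,\xi)\Big|&&\text{on $D_v$,}\\
\|F\|&=\max|F|&&\text{on $D_I$, if $1<|I|<s-t$,}\\
\|F\|&=M^{-1}n^{-3j/2}\max|F|&&\text{on $D_I$, if $|I|=s-t+j$ with $0\le j\le t$.}
\end{align*}
These are $\ell_\infty$-spaces, and (1) is clear. By Parseval's identity, $\sum_z|a(z,\xi)|^2\le\|a\|^2$ for each $\xi$. Hence
$$\max|a|\le\|a\|\qquad\text{and}\qquad\sum_{z,\xi}|a(z,\xi)|\le n^{3/2}\|a\|.$$
The first inequality gives (2) when $I\cup\{v\}$ is light. Together with Lemma~\ref{random}~(1), it gives (2) when $|I\cup\{v\}|=s-t$. The second inequality gives (2) when $I$ is heavy.
\end{proof}

Note that $\mu$ has mass $n^{2t}$, whereas the last $t$ multiplications have cost only $n^{3t/2}$. This saving is what the test polynomial will detect. The polynomial can be read as a multiplayer XOR game, a point of view on $Q$-algebras for which we refer to \cite{BBLV}.

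\begin{proof}[Proof of Theorem~\ref{finite}]
{\em The algebra.} Let $m$ be a large integer, to be chosen below. Let $\G$ be the set of ordered quadruples $g=(a,b,c,d)$ of distinct elements of $S$. To each $g$ attach two variables $\kappa_g,\lambda_g\in\Z_m$. We say that $a$ and $b$ {\em see} $\kappa_g$, and that $c$ and $d$ {\em see} $\lambda_g$. Thus each variable is seen by exactly two elements of $S$. For a vector-valued function $\Phi$ of these variables, put
$$E_g\Phi=m^{-2}\sum_{\kappa_g,\lambda_g}\zeta_m^{\kappa_g\lambda_g}\,\Phi.$$
The $E_g$ commute, and are contractive in the supremum norm.

Let $V(I)$ be the set of variables that are seen by a member of $I$ and whose quadruple is not contained in $I$. Let $A_I$ be the space of $D_I$-valued functions of the variables in $V(I)$, with the supremum norm. Note that $A_S=D_S$. Let $A$ be the $\ell_\infty$-sum of the $A_I$. It is isometric to some $\ell_\infty^N$.

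For disjoint $I,J$ and for $F\in A_I$, $G\in A_J$, let $FG$ be the pointwise product in $D$, and define
$$\varphi(F,G)=\Big(\prod_gE_g\Big)(FG),$$
where $g$ runs over the quadruples contained in $I\cup J$ but in neither $I$ nor $J$. The result depends only on the variables in $V(I\cup J)$. Put $\varphi(F,G)=0$ if $I$ meets $J$.

Let $L$ be disjoint from $I\cup J$, and let $H\in A_L$. Then $H$ does not depend on the variables of any quadruple contained in $I\cup J$. Hence $\varphi(\varphi(F,G),H)$ is obtained from $FGH$ by applying $E_g$ for all $g$ contained in $I\cup J\cup L$ but in none of $I$, $J$, $L$. This description is symmetric, so $A$ is an $S$-algebra. In the same way, regarding $F_v\in A_v$ as a scalar function on $\Omega\times\Z_m^{V(v)}$, we have
\begin{equation}\label{top}
F_1\cdots F_s=m^{-2|\G|}\sum_k\sum_\eta\mu(k)\chi(\eta)\prod_vF_v(k_v,\eta_v)
\end{equation}
in $A$. Here $\eta$ runs over the $m^{2|\G|}$ assignments of values to all the variables, $\eta_v$ is the part of $\eta$ seen by $v$, and $\chi(\eta)=\prod_g\zeta_m^{\kappa_g\lambda_g}$.

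{\em The norm of $\varphi$.} If $I$ or $J$ is a singleton, $\varphi$ is contractive on $A_I\times A_J$ by Lemma~\ref{D}~(2). Otherwise, for disjoint $I$ and $J$, choose $g=(a,b,c,d)$ with $a,b\in I$ and $c,d\in J$. Then $F$ does not depend on $\lambda_g$, and $G$ does not depend on $\kappa_g$. The matrix $[\zeta_m^{\kappa\lambda}]$ has norm $\sqrt m$, so for scalar functions
$$\Big|m^{-2}\sum_{\kappa,\lambda}\zeta_m^{\kappa\lambda}f(\kappa)f'(\lambda)\Big|\le m^{-1/2}\max|f|\max|f'|.$$
Expand $F$ and $G$ in fixed bases of $D_I$ and $D_J$, and apply this $E_g$ before the others. We obtain $\|\varphi(F,G)\|\le Cm^{-1/2}\|F\|\|G\|$, where $C$ depends on $D$ but not on $m$. Choose $m\ge C^2$. Then $\varphi$ is contractive on every $A_I\times A_J$. A subset of $S$ splits into two disjoint parts in at most $2^s$ ways, so $\|\varphi\|\le2^s$.

{\em The polynomial.} For $v\in S$, $z\in\Z_n$ and $\theta:\Z_n\times\Z_m^{V(v)}\to\{-1,1\}$, introduce a variable $w_{v,z,\theta}$ and the element
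$$F_{v,z,\theta}\big((z',\xi),\eta_v\big)=\delta_{zz'}\,\theta(\xi,\eta_v)$$
of $A_v$. It has norm one by Lemma~\ref{D}~(1). With $\E_\theta$ denoting the average over all $\theta$, define linear forms
$$\ell_v\big((z,\xi),\eta_v\big)=\E_\theta\;\theta(\xi,\eta_v)\,w_{v,z,\theta}$$
and the $s$-homogeneous polynomial
$$p=\sum_k\sum_\eta\mu(k)\overline{\chi(\eta)}\prod_v\ell_v(k_v,\eta_v).$$
When each $F_{v,z,\theta}$ is substituted for $w_{v,z,\theta}$, the form $\ell_v(k_v,\eta_v)$ becomes the indicator of the point $(k_v,\eta_v)$. By (\ref{top}), $p$ then takes the value $\sum_k\mu(k)^2\ge n^{2t}$ in $A_S=\C$. This value has norm at least $n^{t/2}/M$.

Now let the $w_{v,z,\theta}$ be scalars of modulus at most one, and put
$$f_v(z,\xi)=\Big(\sum_{\eta_v}\big|\ell_v((z,\xi),\eta_v)\big|^2\Big)^{1/2}.$$
The functions $\theta\mapsto\theta(\xi,\eta_v)$ are orthonormal, so $\sum_\xi f_v(z,\xi)^2\le1$ by Bessel's inequality. Each variable $\kappa_g$ or $\lambda_g$ occurs in exactly two of the $\eta_v$. Applying the Cauchy--Schwarz inequality to one variable after another, we get
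$$\sum_\eta\prod_v|\ell_v(k_v,\eta_v)|\le\prod_vf_v(k_v).$$
Thus $|p|\le M$ by Lemma~\ref{random}~(2), and $q_s(\varphi)\ge n^{t/2}/M^2=n/6400$.
\end{proof}

Case (2) of the next proposition rests on the example of \cite{V2}, and case (3) on a familiar property of the Fourier matrix. We include the short arguments.

\begin{proposition}\label{cases} In each of the following cases $X$ has a commutative product for which it is not a $Q$-algebra:
\begin{itemize}
\item[(1)] $X$ has no finite cotype;
\item[(2)] $X$ is $K$-convex;
\item[(3)] $X^*$ fails to have cotype $r$ for some $r>2$.
\end{itemize}
In case (3) the algebra is not even an operator algebra. If $X$ is separable, the product can be chosen semisimple.
\end{proposition}
\begin{proof}
Each hypothesis passes to a closed subspace $Z$ of finite codimension. We verify the assumption of Lemma~\ref{glue} on $Z$. Suppose that $\psi$ is a commutative nilpotent product on a finite-dimensional space $A$, and that $v:A\to Z$ and $u:Z\to A$ satisfy $uv=I$. Then $v\psi(u\,\cdot\,,u\,\cdot\,)$ is an elementary product on $Z$. Its norm is at most $\|v\|\|u\|^2\|\psi\|$, and its constant $q_k$ is at least $q_k(\psi)/(\|u\|\|v\|^k)$.

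(1) By Theorem~\ref{facts}~(2) and the Hahn--Banach theorem, such $u$ and $v$ exist for $A=\ell_\infty^N$, with norms at most $2$. Use Theorem~\ref{finite} and $\nu=q_{40}$.

(2) By Theorem~\ref{facts}~(3), it suffices to find commutative nilpotent products on finite-dimensional Hilbert spaces with bounded norms and unbounded $q_3$. There are signs $\epsilon_{ijk}$, $1\le i,j,k\le n$, such that $p(a,b,c)=\sum\epsilon_{ijk}a_ib_jc_k$ has norm at most $C\sqrt n$ as a trilinear form on $\ell_2^n$, with $C$ absolute. Indeed, for random signs and fixed unit vectors, $|p|>\tau$ with probability at most $4e^{-\tau^2/4}$. It is enough to control $p$ on a $\frac16$-net of the sphere, which can be chosen with at most $13^{2n}$ points.

Let $H=\ell_2^n\oplus\ell_2^n\oplus\ell_2^n$. For $x,y,z\in H$, let $T(x,y,z)$ be the sum of $n^{-1/2}p(x_1,y_2,z_3)$ over the six orderings of $x,y,z$. Then $\|T\|\le6C$. Using the bilinear dot product to identify $H$ with its dual, define on $H\oplus H\oplus\C$
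$$\psi\big((x,x',\alpha),(y,y',\beta)\big)=\big(0,\ T(x,y,\cdot),\ x\cdot y'+x'\cdot y\big).$$
A product of three factors equals $(0,0,T(x,y,z))$, so $\psi$ is commutative, associative and nilpotent. On the three bases of $\ell_2^n$ in the first copy of $H$, the polynomial $p$ takes the value $(0,0,n^{5/2})$. On the polydisc, $|p|\le Cn^2$. Hence $q_3(\psi)\ge\sqrt n/C$.

(3) Fix a unit vector $x_0\in Z$. By Theorem~\ref{facts}~(2) there is an $r\in(2,\infty]$ such that, for each $n$, there are $g_1,\dots,g_n\in Z^*$ vanishing at $x_0$ with $\frac12\|a\|_r\le\|\sum a_kg_k\|\le\|a\|_r$. By duality, $g=(g_k)$ is a contraction from $Z$ into $\ell_{r'}^n$, where $1/r+1/r'=1$, and there are $x_k$ with $\|x_k\|\le3$ and $g_l(x_k)=\delta_{kl}$. The product
$$\psi(x,y)=\sum_{k,l}\zeta_n^{kl}g_k(x)g_l(y)\,x_0$$
is elementary, and $\|\psi\|\le n^{1/r}$ by the Hausdorff--Young inequality. In Definition~\ref{constants} take $D_1=D_2=\diag(x_k/3)$, $\alpha_1=n^{-1/2}[\zeta_n^{-kl}]$ and $\alpha_0=\alpha_2^t=n^{-1/2}(1,\dots,1)$. This gives $h_2(\psi)\ge\sqrt n/9$. Use $\nu=h_2$.
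\end{proof}

\begin{theorem}\label{Qmain} Every infinite-dimensional Banach space $X$ with the bounded approximation property has a commutative product for which it is not a $Q$-algebra. If $X$ is separable, the product can be chosen semisimple.
\end{theorem}
\begin{proof}
Suppose that (1) and (3) of Proposition~\ref{cases} both fail. Then $X$ has a finite cotype $q$, and $X^*$ has cotype $r$ for every $r>2$. Take $r$ so close to $2$ that $1/q+1/r>1/2$. By Theorem~\ref{facts}~(4), we are in case (2).
\end{proof}

The approximation hypothesis cannot be dropped. Pisier (\cite{P3}) constructed a space $X$ for which the injective and projective norms on $X\otimes X$ are equivalent. Every commutative product on this space is bounded for the injective norm, and therefore gives a $Q$-algebra (\cite{V1}, \cite{DJT} Chapter 18). On the other hand, if the recent preprint \cite{O} is used in place of Theorem~\ref{facts}~(4), the same proof works under the ordinary approximation property.

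Combining Proposition~\ref{cases}~(1) with Varopoulos' theorem, we obtain the following.

\begin{corollary} There is a commutative semisimple operator algebra that is isomorphic to $c_0$ as a Banach space and is not a $Q$-algebra.
\end{corollary}

\section{Summing operators and algebrizations of a Banach space}\label{section: main}
We now state the main theorem. Condition (iii) involves neither products nor matrix norms.

\begin{theorem}\label{main} Let $X$ be an infinite-dimensional Banach space. Then the following are equivalent:
\begin{itemize}
\item[(i)] $X$ has an operator space structure in which every product on $X$ is completely bounded;
\item[(ii)] every bounded bilinear mapping $X\times X\to X$ is completely bounded on $\MIN(X)$;
\item[(iii)] every operator from $X$ to $X^*$ is $2$-summing.
\end{itemize}
These conditions imply:
\begin{itemize}
\item[(iv)] $(X,\varphi)$ is an operator algebra for every product $\varphi$ on $X$.
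\end{itemize}
If $X^*$ does not have property (H), then all four conditions are equivalent.
\end{theorem}

Products of two factors will show only that operators from $X$ to $X^*$ factor through Hilbert space. This is also true of $L_p$ for $p>2$ and of $C^*$-algebras. The remaining information comes from products of three factors, through the next lemma. Call a finite family $(x_i)$ {\bf admissible} if $x_i=\sum_kU_{ki}z_k$ for some contractive scalar matrix $U$ and some vectors with $\sum_k\|z_k\|^2\le1$.

\begin{lemma}\label{cubic} Let $Z$ be an infinite-dimensional Banach space. Let $g_1,\dots,g_n$ lie in the unit ball of $Z^*$, and let $\mu_i\ge0$ satisfy $\sum_i\mu_i^2|g_i(x)|^2\le\|x\|^2$ for all $x\in Z$. Let $v:\ell_2^{2n}\to Z$ and $u:Z\to\ell_2^{2n}$ be contractions such that $g_iv=0$ for all $i$ and
$$uv=\diag(s_1,\dots,s_n,s_1,\dots,s_n),\qquad s_i\ge0.$$
Then for each admissible family $x_1,\dots,x_n$ in $Z$ there is an elementary product $\psi$ on $Z$ with
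$$\|\psi\|\le6\qquad\text{and}\qquad h_3(\psi)\ge\frac13\sum_is_i\mu_i|g_i(x_i)|^2.$$
\end{lemma}
\begin{proof}
Choose a unit vector $x_0$ at which $u$ and all the $g_i$ vanish. Apply Dvoretzky's theorem to the space of functionals that vanish at $x_0,\dots,x_n$ and on the range of $v$. It contains $f_1,\dots,f_n$ with $\frac12\|a\|_2\le\|\sum a_if_i\|\le\|a\|_2$. By duality, $\sum_i|f_i(x)|^2\le\|x\|^2$, and there are $y_i$ with $\|y_i\|\le3$ and $f_j(y_i)=\delta_{ij}$. Define mappings into $\ell_2^n\oplus\ell_2^n$ by
\begin{align*}
b(x,y)&=\Big(\big(g_i(x)f_i(y)+f_i(x)g_i(y)\big)_i\,,\ \big(\mu_ig_i(x)g_i(y)\big)_i\Big),\\
c(x)&=\Big(\big(\mu_ig_i(x)\big)_i\,,\ \big(f_i(x)\big)_i\Big).
\end{align*}
Then $\|b\|\le\sqrt5$ and $\|c\|\le\sqrt2$. With the bilinear dot product, put
$$\psi(x,y)=v\,b(x,y)+\big(u(x)\cdot c(y)+c(x)\cdot u(y)\big)\,x_0.$$
This mapping is symmetric, and $\|\psi\|\le6$. All the $f_i$ and $g_i$ vanish on its range, and $u\psi(x,y)=uv\,b(x,y)$. Therefore $\psi(\psi(x,y),z)=\big(uv\,b(x,y)\cdot c(z)\big)x_0$, which equals
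$$\sum_is_i\mu_i\Big(f_i(x)g_i(y)g_i(z)+g_i(x)f_i(y)g_i(z)+g_i(x)g_i(y)f_i(z)\Big)x_0.$$
This is symmetric in $x,y,z$, so $\psi$ is associative. Since $\psi(x_0,\cdot)=0$, it is nilpotent. It involves only finitely many functionals, and hence is elementary.

Since $f_j(x_i)=0$, the formula gives $x_iy_ix_i=s_i\mu_ig_i(x_i)^2x_0$ in $(Z,\psi)$. Choose $|\theta_i|=1$ with $\theta_ig_i(x_i)^2\ge0$. Write $x_i=\sum_kU_{ki}z_k$ as in the definition of admissibility, with all $z_k\neq0$. In Definition~\ref{constants} take
\begin{gather*}
\alpha_0=\alpha_3^t=(\|z_k\|)_k,\qquad\alpha_1=\alpha_2^t=U,\\
D_1=D_3=\diag(z_k/\|z_k\|),\qquad D_2=\diag(\theta_iy_i/3).
\end{gather*}
The resulting element is $\frac13\sum_i\theta_ix_iy_ix_i$, which has the required norm.
\end{proof}

We use the lemma in two opposite ways. If the space contains $\ell_1^n$'s, then good functionals $g_i$ exist, and the lemma restricts $uv$. If it does not, then good operators $u$ and $v$ exist, and the lemma restricts the $g_i$.

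\begin{proposition}\label{dichotomy} Suppose that $h_3(\varphi)<\infty$ for every commutative product $\varphi$ on $X$. If $X$ is separable, it is enough to suppose this for the semisimple ones.
\begin{itemize}
\item[(1)] If $X$ is not $K$-convex, then $X$ is a Hilbert--Schmidt space.
\item[(2)] If $X$ is $K$-convex, then $X^*$ has property (H). Moreover, for each $\lambda$, $w(g)$ is bounded uniformly over the finite $\lambda$-unconditional sequences $g$ of unit vectors in $X^*$.
\end{itemize}
\end{proposition}
\begin{proof}
By Lemma~\ref{glue} and homogeneity, there are a closed subspace $Z$ of finite codimension and a constant $K$ such that $h_3(\psi)\le K/3$ for all elementary products on $Z$ with $\|\psi\|\le6$. Hence
\begin{equation}\label{key}
\sum_is_i\mu_i|g_i(x_i)|^2\le K
\end{equation}
whenever the hypotheses of Lemma~\ref{cubic} hold in $Z$.

(1) Let $v_0:\ell_2^{2n+1}\to Z$ and $u_0:Z\to\ell_2^{2n+1}$ be contractions. Let $\sigma_1\ge\sigma_2\ge\cdots$ be the singular values of $u_0v_0$, and put $s_i=\sigma_{2i}$ for $1\le i\le n$. Then $\sum\sigma_j^2\le1+2\|s\|_2^2$, so we have to bound $\|s\|_2$. We may assume that $s\ne0$. Composing $u_0$ and $v_0$ with suitable contractions between Hilbert spaces, we obtain contractions $u$ and $v$ with $uv=\diag(s,s)$.

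The quotient of $Z$ by the range of $v$ is not $K$-convex, so it contains $\ell_1^n$'s. Thus there are vectors $z_\epsilon$ in the unit ball of $Z$, indexed by $\epsilon\in\{-1,1\}^n$, such that $\sum a_\epsilon z_\epsilon$ always lies at distance at least $\frac12\sum|a_\epsilon|$ from the range of $v$. By the Hahn--Banach theorem there are $g_i$ in the unit ball of $Z^*$ with $g_iv=0$ and $g_i(z_\epsilon)=\epsilon_i/2$. The family
$$x_i=\sum_\epsilon(2^{-n/2}\epsilon_i)(2^{-n/2}z_\epsilon)$$
is admissible, and $g_i(x_i)=1/2$. Taking $\mu_i=s_i/\|s\|_2$ in (\ref{key}), we get $\|s\|_2\le4K$. So $Z$ is a Hilbert--Schmidt space. Since operators of finite rank are $2$-summing, so is $X$.

(2) Let $g_1,\dots,g_n$ lie in the unit ball of $X^*$, and not all be zero. By Theorem~\ref{facts}~(3) and the remark after it, (\ref{key}) applies to their restrictions to $Z$, with $s_i=\delta$ and $\mu_i=1/w(g)$. Here $\delta$ depends only on $Z$. Let $U$ be a contractive matrix and let $a\in\C^n$. For $z_k\in Z$ with $\sum\|z_k\|^2\le1$, put $x_i=\sum_kU_{ki}z_k$. Then
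$$\Big|\sum_k\sum_iU_{ki}a_ig_i(z_k)\Big|^2=\Big|\sum_ia_ig_i(x_i)\Big|^2\le\frac K\delta\,w(g)\|a\|_2^2.$$
The supremum of the left hand side over the $z_k$ is $\sum_k\|\sum_iU_{ki}a_ig_i|_Z\|^2$.

Let $\Pi$ be a projection of $X$ onto $Z$, and write $g_i=g_i\Pi+g_i(I-\Pi)$. The second summands lie in a bounded subset of a fixed finite-dimensional space. Since that space is isomorphic to a Hilbert space, the corresponding sum for them is at most a constant times $\|a\|_2^2$. Hence there is an $L$, depending only on $X$, such that
\begin{equation}\label{rotate}
\sum_k\Big\|\sum_iU_{ki}a_ig_i\Big\|^2\le L\big(1+w(g)\big)\|a\|_2^2.
\end{equation}

Now let $g_1,\dots,g_n$ be a $\lambda$-unconditional sequence of unit vectors, and let $U=n^{-1/2}[\zeta_n^{ki}]$. The left hand side of (\ref{rotate}) is at least $\lambda^{-2}\|\sum a_ig_i\|^2$. Since $w(g)\ge1$, we obtain $w(g)^2\le2\lambda^2Lw(g)$. Thus $w(g)\le C:=2\lambda^2L$, and in particular $\|\sum g_i\|\le C\sqrt n$.

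For the lower estimate, put $\rho=\sqrt n/(\lambda\|\sum g_i\|)$ and $g'_k=\rho\sum_iU_{ki}g_i$. Then $\|g'_k\|\le1$ and $w(g')=\rho\,w(g)\le C\rho$. Apply (\ref{rotate}) to $g'$, with the matrix $U^*$ and $a=(1,\dots,1)$. It reads $n\rho^2\le L(1+C\rho)n$. So $\rho$ is bounded in terms of $L$ and $\lambda$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
(ii)$\implies$(i) is trivial, and (i)$\implies$(iv) follows from Theorem~\ref{blecher}.

$\underline{\text{(iii)}\implies\text{(ii)}:}$ This is the idea of \cite{V3} and \cite{T}, in the language of operator spaces. By the closed graph theorem, $\pi_2(T)\le C\|T\|$ for all $T:X\to X^*$. Since $X^*$ contains $\ell_2^n$'s, it follows that $\pi_2(A)\le C\|A\|$ for every operator $A$ from $X$ into a Hilbert space.

Let $\beta$ be a bilinear form on $X$ of norm at most one. A $2$-summing operator factors through a Hilbert space, so $\beta(x,y)=Ax\cdot By$, where $A$ and $B$ map into a Hilbert space and $\|A\|\|B\|\le C$. Apply Pietsch's theorem (\cite{DJT} Chapter 2) to $A$ and to $B$. We obtain probability measures $\nu,\nu'$ on the ball of $X^*$ and an operator $V:L_2(\nu')\to L_2(\nu)$ with $\|V\|\le C^3$, such that
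$$\beta(x,y)=\langle\pi(x)V\pi'(y)1,1\rangle.$$
Here $\pi$ and $\pi'$ are the representations by multiplication operators, which are completely contractive on $\MIN(X)$. So $\beta$ is completely bounded, with constant at most $C^3$. The norm of a matrix over $\MIN(X)$ is the supremum of the norms of its images under functionals of norm one. Hence every bounded bilinear mapping $\varphi:X\times X\to X$ is completely bounded on $\MIN(X)$, with constant at most $C^3\|\varphi\|$.

$\underline{\text{(iv)}\implies\text{(iii), if $X$ is not $K$-convex}:}$ Let $T:X\to X^*$. Choose a unit vector $x_0$ and a bounded projection $P$ with kernel $\C x_0$. Put $\varphi(x,y)=(TPx)(Py)\,x_0$. All products of three factors vanish, so $\varphi$ is associative. By (iv), $h_2(\varphi)<\infty$. For every contractive matrix $\alpha$ we have
$$\Big|\sum_{k,l}\alpha_{kl}(TPx_k)(Py_l)\Big|\le h_2(\varphi)\Big(\sum_k\|x_k\|^2\Big)^{1/2}\Big(\sum_l\|y_l\|^2\Big)^{1/2}.$$
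By Theorem~\ref{facts}~(5), $P^*TP$ factors through a Hilbert space. So does $T$, which differs from it by an operator of finite rank. By Proposition~\ref{dichotomy}~(1), $X$ is a Hilbert--Schmidt space, and therefore $T$ is $2$-summing.

$\underline{\text{(iv)}\implies\text{(iii), if $X^*$ fails (H)}:}$ By Proposition~\ref{dichotomy}~(2), $X$ is not $K$-convex, and the preceding step applies.

$\underline{\text{(i)}\implies\text{(iii)}:}$ Since (iv) holds, it suffices to show that $X$ is not $K$-convex. Suppose that it is. For $j\ge1$, let $n=2^{8j}$ and $H_j=\ell_2^n\oplus\ell_2^{n^2}\oplus\ell_2^n\oplus\C$. Write $x=(x^1,x^2,x^3,x^4)$ for the elements of $H_j$, and define three contractive bilinear mappings on $H_j$ by
\begin{align*}
B_1(x,y)&=\big(0,\ (x^1_ky^1_l)_{k,l},\ 0,\ 0\big),\\
B_2(x,y)&=\Big(0,\ 0,\ \Big(\sum_l\zeta_n^{-kl}x^2_{kl}y^1_l\Big)_k,\ 0\Big),\\
B_3(x,y)&=\Big(0,\ 0,\ 0,\ \sum_kx^1_ky^3_k\Big).
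\end{align*}
By Theorem~\ref{facts}~(3) and the remark after it, we can choose inductively contractions $v_j:H_j\to X$ and $u_j:X\to H_j$ with $u_jv_j=\delta I$ and $u_jv_{j'}=0$ for $j\ne j'$. For $i=1,2,3$, put
$$\varphi_i(x,y)=\sum_j2^{-j}v_jB_i(u_jx,u_jy).$$
Each $B_i$ takes values in a summand on which it does not depend. So all $\varphi_i$-products of three factors vanish, and $\varphi_i$ is associative. By (i), the three products are completely bounded in one operator space structure. Hence so is the four-linear mapping
$$\Phi(x,y,z,z')=\varphi_3\big(x,\varphi_2(\varphi_1(y,z),z')\big).$$

Fix $j$, and let $x_k=v_j(e_k,0,0,0)$, where $(e_k)$ is the basis of $\ell_2^n$. Then
$$\Phi(x_k,x_k,x_l,x_l)=2^{-3j}\delta^6\zeta_n^{-kl}\,v_j(0,0,0,1).$$
Let $D=\diag(x_k)$, $\alpha=n^{-1/2}(1,\dots,1)$ and $U=n^{-1/2}[\zeta_n^{kl}]$. By Ruan's axioms, the four matrices $\alpha D$, $DU$, $D$ and $D\alpha^t$ have norm at most one. On these matrices $\Phi$ takes the value
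$$n^{-3/2}\sum_{k,l}\zeta_n^{kl}\,\Phi(x_k,x_k,x_l,x_l)=2^{-3j}\delta^6\sqrt n\;v_j(0,0,0,1),$$
whose norm is at least $2^j\delta^7$. Since $j$ is arbitrary, this is a contradiction.
\end{proof}

Condition (iii) holds for $\mathcal L_\infty$-spaces by Grothendieck's theorem, for the disc algebra by Bourgain's theorem (\cite{Bo}), and for Pisier's space (\cite{P3}). On the negative side we have the following.

\begin{corollary}\label{complemented} Suppose that $X$ contains uniformly complemented, uniformly isomorphic copies of $\ell_2^n$, $n\ge1$, and that $X^*$ fails property (H). Then $X$ has a commutative product for which it is not an operator algebra. If $X$ is separable, the product can be chosen semisimple.
\end{corollary}
\begin{proof}
$X$ is not a Hilbert--Schmidt space, so neither conclusion of Proposition~\ref{dichotomy} holds.
\end{proof}

This applies to $\ell_2\oplus c_0$, although both summands satisfy (iv). It also applies to $\ell_p$ for $2<p<\infty$. Every bilinear form on these spaces factors through a Hilbert space. So they carry commutative semisimple examples of the kind first found by Carne (\cite{C}), namely $H'$-algebras that are not operator algebras.

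\begin{corollary}\
\begin{itemize}
\item[(1)] An infinite-dimensional $L_p$-space, $1\le p\le\infty$, satisfies (iv) if and only if $p=2$ or $p=\infty$.
\item[(2)] The Banach space of a $C^*$-algebra $A$ satisfies (iv) if and only if $A$ is subhomogeneous.
\end{itemize}
\end{corollary}
\begin{proof}
(1) For $p=2$ use the left regular representation on the unitization, and for $p=\infty$ use (iii). For $p=1$ apply Proposition~\ref{cases}~(3). For the other values of $p$, the space is $K$-convex and its dual contains $\ell_{p'}$, so Corollary~\ref{complemented} applies.

(2) We may assume that $A$ is infinite-dimensional. If $A$ is subhomogeneous, then $A^{**}$ is a finite direct sum of matrix algebras over commutative von Neumann algebras. So $A$ is an $\mathcal L_\infty$-space, and (iii) holds. Otherwise $A$ has irreducible representations of arbitrarily large or infinite dimension. Then $A^{**}$ contains contractively complemented copies of every $\ell_2^n$. By local reflexivity, $A$ contains uniformly complemented ones. Since $A$ contains $c_0$, its dual contains $\ell_1$, and Corollary~\ref{complemented} applies.
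\end{proof}

We end with the case that Theorem~\ref{main} leaves open: we do not know whether a space that satisfies (iv) but not (iii) must be isomorphic to a Hilbert space. Property (H) of the dual is not sufficient for (iv). Indeed, the $2$-convexified Tsirelson space is a weak Hilbert space, so it is $K$-convex and its dual has property (H) (\cite{P4}). Its basis is unconditional, and is dominated by the basis of $\ell_2$ without being equivalent to it. So $w$ is unbounded on the initial segments of the dual basis, and (iv) fails by Proposition~\ref{dichotomy}~(2). The dual of this space seems to be the natural test case.

\end{document}
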